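\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\cf}{cf}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\fin}{[\kappa]^{<\omega}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Order dimension without PCF theory]{The order dimension of locally
countable\\ partial orderings, without PCF theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Higuchi, Lempp, Raghavan
and Stephan that a locally countable partial order of size~$\kappa^+$ has
dimension at most~$\kappa$ whenever $\cf(\kappa)>\omega$. One diagonalization
covers regular and singular~$\kappa$ alike, and replaces the appeal to PCF
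theory in the original proof.

We also give a short proof, without the Erd\H{o}s--Rado theorem, that the
finite subsets of an infinite cardinal~$\kappa$ have dimension
$\log_2(\log_2(\kappa))$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The theorem that we reprove here has its origin in a question from
computability theory, recorded in~\cite{HLRS}:

\begin{ques}[Higuchi]
How many linear orders are needed to realize the ordering of the Turing
degrees as their intersection?
\end{ques}

\noindent
Higuchi, Lempp, Raghavan and Stephan~\cite{HLRS} showed that, consistently,
fewer than continuum many suffice. They deduced this from their main theorem:
A locally countable partial order of size~$\kappa^+$ has dimension at
most~$\kappa$ if $\cf(\kappa)>\omega$. Kumar and Raghavan~\cite{KR} then
characterized the dimension of the Turing degrees by means of families that
separate countable sets from points, and Raghavan and Xiao~\cite{RX} studied a
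Borel version.

Let us fix the terminology.

\begin{defn}[Dushnik, Miller~\cite{DM}]
A \emph{linearization} of a partial order $(P,\prec)$ is a linear order on~$P$
that extends~$\prec$. The \emph{dimension} of $(P,\prec)$ is the least number
of linearizations whose intersection is~$\prec$. The order is \emph{locally
countable} if each of its elements has at most countably many predecessors.
\end{defn}

\noindent
Our upper bounds use the following standard fact, which is the easy half of
the description of dimension by products of chains (see Ore~\cite{Ore}).

\begin{lem}\label{lem:maps}
Let $(P,\prec)$ be a partial order, and let $\langle h_i:i\in I\rangle$ be a
nonempty family of maps from~$P$ into linear orders such that
\begin{itemize}
\item[(a)] if $x\preceq y$, then $h_i(x)\le h_i(y)$ for all~$i$;
\item[(b)] if $x\not\preceq y$, then $h_i(y)<h_i(x)$ for some~$i$.
\end{itemize}
Then the dimension of $(P,\prec)$ is at most~$|I|$.
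\end{lem}

\begin{proof}
Every partial order has a linearization~\cite{Sz}, so fix one for~$\prec$.
Let~$<_i$ order~$P$ by the value of~$h_i$, with ties broken by this
linearization. Each~$<_i$ is a linearization of~$\prec$ by~(a), and their
intersection is~$\prec$ by~(b).
\end{proof}

\noindent
The proof of the main theorem in~\cite{HLRS}, which is the only earlier proof
we know, has two cases. For regular~$\kappa$, it recodes an almost disjoint
family twice, and then obtains linearizations by excluding cycles in an
auxiliary relation. For singular~$\kappa$, it also needs Shelah's theorem on
the existence of scales of length~$\kappa^+$ \cite[Theorem~2.23]{AM}.

We keep the underlying idea of~\cite{HLRS}, which is to label the points by
almost disjoint objects. Our observation is that the labels need only be
eventually \emph{different} functions, whereas in a scale they eventually
\emph{dominate} one another. Fewer than~$\kappa$ ordinals below a
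singular~$\kappa$ may have no bound below~$\kappa$, but they can always be
avoided. So the textbook diagonal argument produces the labels for
every~$\kappa$, and the labels directly define the maps required by
Lemma~\ref{lem:maps}. PCF theory, the case distinction, the recodings and the
analysis of cycles all become unnecessary.

Section~\ref{sec:fin} treats finite sets, the subject of the other principal
result in the arXiv version of~\cite{HLRS}. Section~\ref{sec:count}, which is
independent of it, proves the main theorem, and Section~\ref{sec:deg} returns
to the Turing degrees. Our comparisons and numbered references are to that
version of~\cite{HLRS}; we have not seen the full texts of~\cite{KM}
and~\cite{KR}.

\section{The dimension of the lattice of finite sets}\label{sec:fin}

\noindent
We order $\fin$, the set of finite subsets of~$\kappa$, by inclusion. The
following is \cite[Theorem~2.2]{HLRS}; it goes back to Kierstead and
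Milner~\cite{KM}.

\begin{thm}\label{thm:fin}
For every infinite cardinal~$\kappa$, the dimension of $\fin$ is
$\log_2(\log_2(\kappa))$, that is, the least cardinal~$\theta$ with
$\kappa\le 2^{2^\theta}$.
\end{thm}

\noindent
This least~$\theta$ is infinite, so the theorem follows from the next two
lemmas. In the first, a direct count takes the place of Ramsey's theorem and
the Erd\H{o}s--Rado theorem. The counting device is the one Erd\H{o}s and
Hajnal~\cite{EH} used for shift graphs; compare also Ho\c{s}ten and
Morris~\cite{HM}.

\begin{lem}
If $\fin$ has dimension~$\rho$, then $\kappa\le 2^{2^\rho}$.
\end{lem}

\begin{proof}
Let the linearizations $<_i$, for $i<\rho$, witness the dimension. For
$\alpha,\beta<\kappa$, put
\[
S(\alpha,\beta)=\{i<\rho:\{\alpha\}<_i\{\beta\}\},\qquad
T(\beta)=\{S(\alpha,\beta):\alpha\ne\beta\}.
\]
It suffices to show that $T:\kappa\to\Pset(\Pset(\rho))$ is injective. Suppose
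$\beta\ne\gamma$ and $T(\beta)=T(\gamma)$. Then $S(\beta,\gamma)\in T(\beta)$,
so $S(\beta,\gamma)=S(\alpha,\beta)$ for some $\alpha\ne\beta$. As
$\{\beta\}\not\subseteq\{\alpha,\gamma\}$, there is an~$i$ with
$\{\alpha,\gamma\}<_i\{\beta\}$. Both $\{\alpha\}$ and $\{\gamma\}$ then
precede $\{\beta\}$ in~$<_i$. Hence
$i\in S(\alpha,\beta)\setminus S(\beta,\gamma)$, a contradiction.
\end{proof}

\noindent
The second lemma combines Hausdorff's construction of independent
sets~\cite{Ha} with the twisted lexicographic orders of Hajnal and
Spencer~\cite{Sp}. These ingredients also underlie \cite[Lemma~2.7]{HLRS}.
Comparing finite sets by their maxima removes the case analysis needed there to
check transitivity.

\begin{lem}
If $\theta$ is infinite and $\kappa\le 2^{2^\theta}$, then $\fin$ has
dimension at most~$\theta$.
\end{lem}

\begin{proof}
Well-order $X=\Pset(\theta)$, and order $\Pset(X)$ lexicographically: For
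$A\ne B$, let $A<B$ iff $\min(A\sd B)\in B$. Identify~$\kappa$ with a subset
of~$\Pset(X)$.

Let~$\GGG$ consist of the sets $\{x\in X:x\cap s\in H\}$, where
$s\subseteq\theta$ is finite and $H\subseteq\Pset(s)$. Then $|\GGG|\le\theta$.
For all finite $T\subseteq S\subseteq X$, some $G\in\GGG$ has $G\cap S=T$:
Choose~$s$ so that the sets $x\cap s$, for $x\in S$, are distinct, and take
$H=\{x\cap s:x\in T\}$.

For $G\in\GGG$ and $u\in\fin$, define
\[
h_G(u)=\max\{A\sd G:A\in u\},
\]
where $\max\emptyset$ is a new least element. These maps satisfy~(a) of
Lemma~\ref{lem:maps}. For~(b), suppose $B\in v\setminus u$. Let
$S=\{\min(A\sd B):A\in u\}$, and choose $G\in\GGG$ with
$G\cap S=S\setminus B$, so that $S\subseteq B\sd G$. For each $A\in u$, the
sets $A\sd G$ and $B\sd G$ first differ at $\min(A\sd B)\in S$, whence
$A\sd G<B\sd G$. Thus $h_G(u)<B\sd G\le h_G(v)$.
\end{proof}

\section{The dimension of locally countable orders of size
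\texorpdfstring{$\kappa^+$}{kappa+}}\label{sec:count}

\noindent
We come to the main theorem, which comprises Theorems~3.2 and~3.8
of~\cite{HLRS}.

\begin{thm}[Higuchi, Lempp, Raghavan, Stephan]\label{thm:main}
Let~$\kappa$ be a cardinal of uncountable cofinality. Every locally countable
partial order $(P,\prec)$ with $|P|\le\kappa^+$ has dimension at
most~$\kappa$.
\end{thm}

\noindent
Call $f,g:\kappa\to\kappa$ \emph{eventually different} if $f(i)\ne g(i)$ for
all sufficiently large $i<\kappa$. The one lemma we need is classical. It is
often stated for regular~$\kappa$, as in \cite[Chapter~9]{Jech}, but the usual
proof makes no use of regularity.

\begin{lem}\label{lem:diag}
For every infinite cardinal~$\kappa$, there are~$\kappa^+$ pairwise eventually
different functions from~$\kappa$ to~$\kappa$.
\end{lem}

\begin{proof}
By Zorn's lemma, take a maximal family~$F$ of pairwise eventually different
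functions. If $|F|\le\kappa$, write $F=\{f_\alpha:\alpha<\kappa\}$, allowing
repetitions. For each $i<\kappa$ we have $|i+1|<\kappa$, so we can choose
\[
g(i)\in\kappa\setminus\{f_\alpha(i):\alpha\le i\}.
\]
Then $g(i)\ne f_\alpha(i)$ whenever $i\ge\alpha$. So~$g$ is a new function
that could be added to~$F$, contrary to maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:diag}, choose pairwise eventually different functions
$f_x:\kappa\to\kappa$ for $x\in P$. For $i,j<\kappa$, define
$h_{i,j}:P\to\{0,1\}$ by
\[
h_{i,j}(y)=1\iff f_z(i)=j\text{ for some }z\preceq y.
\]
These $\kappa$ maps satisfy~(a) of Lemma~\ref{lem:maps}, because~$\preceq$ is
transitive. For~(b), suppose $x\not\preceq y$. For each of the countably many
$z\preceq y$, we have $z\ne x$, so~$f_z$ agrees with~$f_x$ only on a bounded
subset of~$\kappa$. Since $\cf(\kappa)>\omega$, some $i<\kappa$ lies outside
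all of these sets. For $j=f_x(i)$, we get $h_{i,j}(y)=0$ and $h_{i,j}(x)=1$.
\end{proof}

\noindent
The same proof works for any infinite~$\kappa$, provided each element of~$P$
has fewer than $\cf(\kappa)$ predecessors. It also exhibits an embedding:
Identifying functions with their graphs, $y\mapsto\bigcup_{z\preceq y}f_z$
embeds~$P$ into $(\Pset(\kappa\times\kappa),\subseteq)$. For finite orders, the
corresponding passage from cover-free families to dimension bounds is well
known; see, for instance, Souza and Versteegen~\cite[Section~4]{SV}.

\section{The dimension of the Turing degrees}\label{sec:deg}

\noindent
We finish by recovering the application to Higuchi's question given in
\cite[Theorem~4.4]{HLRS}.

\begin{cor}
The Turing degrees have dimension less than~$2^{\aleph_0}$, except possibly
when $2^{\aleph_0}$ is~$\aleph_1$, a limit cardinal, or the successor of a
singular cardinal of countable cofinality. In particular, their dimension is
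at most~$\aleph_1$ if $2^{\aleph_0}=\aleph_2$.
\end{cor}

\begin{proof}
Outside the listed cases, $2^{\aleph_0}=\kappa^+$ with $\cf(\kappa)>\omega$.
There are $2^{\aleph_0}$ Turing degrees, and each oracle computes only
countably many sets. So Theorem~\ref{thm:main} bounds the dimension
by~$\kappa$.
\end{proof}

\end{document}
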